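\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Suc}{Suc}
\DeclareMathOperator{\Val}{Val}
\newcommand{\nor}{\mathbf{nor}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title{Slow minimal reals without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
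We give a short proof of the theorem of Golshani and Shelah that some proper
forcing notion adds a minimal, eventually different real in
$\prod_{i<\omega}n^*_i$, for a slowly growing sequence
$\langle n^*_i\mid i<\omega\rangle$. The proof uses only that
$n^*_i\to\infty$, which is also necessary, and it shows that their local and
global minimality conditions can both be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Creature forcing assembles conditions from finite objects carrying norms, and
so turns questions about a generic real into questions of finite combinatorics.
The general theory is developed by Ros{\l}anowski and Shelah in \cite{RS}.

A real $\eta\notin V$ is \emph{minimal} if every real $f\in V[\eta]$ satisfies
$f\in V$ or $\eta\in V[f]$. It is \emph{eventually different} if
$\{i:\eta(i)=g(i)\}$ is finite for every $g\in{}^\omega\omega\cap V$.

Sacks reals \cite{Sacks} and Miller reals \cite{Miller} are classical examples
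of minimal reals. Harrington asked whether a proper forcing can add a minimal,
eventually different real in $\prod_{i<\omega}n^*_i$ when the $n^*_i$ grow
slowly. Golshani and Shelah \cite{GS}, where references for the case of fast
growth can be found, answered the question for $n^*_i=\max\{1,i\}^{h(i)}$, with
$h$ any non-decreasing unbounded function. They prove that a $2$-big tree
creature forcing adds a minimal real under two further hypotheses, the local and
the global minimality condition. Their argument makes a given name one-to-one on
the successor sets along a front, partitions its values at random, and carries
probability estimates down the tree. The growth of the $n^*_i$ is needed for
these estimates.

A parallel problem concerns diagonally non-computable functions of minimal
Turing degree; see Kumabe and Lewis \cite{KL} and Khan and Miller \cite{KM}.
There Liu \cite{Liu} has recently reached linear bounds. Lemmas 2.7 and 2.11 of
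his paper are the closest to the argument below. To handle a level with $N$
nodes, he first extracts about $\log_2N$ disjoint large sets of values above
each node, and then partitions the values at random. The extraction divides the
branching by a factor of order $\log N$, so a growth condition is again needed.

In this paper we show that $2$-bigness alone gives minimality
(Theorem~\ref{thm:min}). It follows that \emph{whenever $n^*_i\to\infty$, some
proper forcing notion adds a minimal, eventually different real in
$\prod_{i<\omega}n^*_i$} (Theorem~\ref{thm:main}). We keep the random partition
from \cite{GS}, but we do not prepare the name for it in either of the above
ways, and no growth rates enter the proof. Instead we observe that three sets of
values which cannot be forced by thinning the tree always leave many values
uncovered. A one-paragraph induction shows that a family of sets with this
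property is exponentially small. That counting lemma is a special case of an
inequality of Talagrand \cite{Tal}; the new point is its use to separate all the
nodes of a level at a constant cost in norm.

Section~\ref{sec:trees} describes the forcing notions and proves their standard
properties. Section~\ref{sec:min} contains the minimality theorem, and
Section~\ref{sec:count} the counting lemma used in it. In
Section~\ref{sec:example} we deduce the answer to Harrington's question. Only
basic facts about forcing are used without proof.

\section{Tree creatures and their forcing notions}\label{sec:trees}

The material of this section is standard, see \cite{RS}. We retain only those
parts of the definitions which are needed later.

A \emph{tree} is a set $T\subseteq{}^{<\omega}\omega$ which has a least element
$\rt(T)$ under the initial segment relation $\unlhd$, and is closed under
initial segments of length at least $\lh(\rt(T))$. We write $T(m)$ for the set
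of nodes of length $m$, and $\Suc_T(\nu)$ for the set of immediate successors of
$\nu$ in $T$.

\begin{definition}
A \emph{$2$-big pair} $(K,\Sigma)$ consists of a set $K$ of \emph{creatures}
and a map $\Sigma:K\to\mathcal P(K)$ such that:
\begin{enumerate}
\item[(a)] Each $\fc\in K$ has a norm $\nor[\fc]\in\mathbb R^{\geq0}$ and a
finite non-empty set $\pos(\fc)$ of one-step extensions of some sequence in
${}^{<\omega}\omega$.
\item[(b)] $\fc\in\Sigma(\fc)$, and if $\fd\in\Sigma(\fc)$ then
$\Sigma(\fd)\subseteq\Sigma(\fc)$ and $\pos(\fd)\subseteq\pos(\fc)$.
\item[(c)] ($2$-bigness) If $\nor[\fc]\geq1$ and $\pos(\fc)$ is coloured with
two colours, then there is $\fd\in\Sigma(\fc)$ such that $\pos(\fd)$ is
monochromatic and $\nor[\fd]\geq\nor[\fc]-1$.
\end{enumerate}
\end{definition}

\begin{definition}
The conditions of $\Q^*(K,\Sigma)$ are the sequences
$p=\langle\fc^p_\nu:\nu\in T^p\rangle$ of creatures such that $T^p$ is a tree,
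$\pos(\fc^p_\nu)=\Suc_{T^p}(\nu)$ for all $\nu\in T^p$, and the norms tend to
infinity along every branch of $T^p$. We let $q\leq p$ ($q$ is stronger) if
$T^q\subseteq T^p$ and $\fc^q_\nu\in\Sigma(\fc^p_\nu)$ for all $\nu\in T^q$.
\end{definition}

This is the forcing of \cite[Definition 3.1]{GS}.\footnote{We take $2$-bigness
to be a property of the pair, as in \cite{RS}. It is used in this way in
\cite{GS} too, where the creatures it produces are placed in new conditions.}
Fix a $2$-big pair, and let $\dot\eta$ name the union of the roots of the
conditions in the generic filter. We use the following notation.
\begin{itemize}
\item $p^{[\nu]}$ is the restriction of $p$ to the nodes extending $\nu\in T^p$.
It has root $\nu$. For $m\geq\lh(\rt(T^p))$, the finite set
$\{p^{[\nu]}:\nu\in T^p(m)\}$ is predense below $p$.
\item $\nor_m(p)=\inf\{\nor[\fc^p_\nu]:\nu\in T^p,\ \lh(\nu)\geq m\}$.
\item $q\leq_mp$ means that $q\leq p$, they have the same root, of length at
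most $m$, and $\fc^q_\nu=\fc^p_\nu$ whenever $\nu\in T^q$ and $\lh(\nu)<m$.
\item $q$ is a \emph{$d$-thinning} of $p$ if $q\leq p$, they have the same root,
and $\nor[\fc^q_\nu]\geq\nor[\fc^p_\nu]-d$ for all $\nu\in T^q$. This inequality
already ensures that the norms of $q$ tend to infinity along branches.
\end{itemize}
Given conditions $q_\nu\leq p^{[\nu]}$ with root $\nu$, for $\nu\in T^p(m)$, we
can \emph{glue} them into a condition $q\leq_mp$ with $q^{[\nu]}=q_\nu$. Note
also that
\begin{equation}\label{eq:large}
\text{for all $p$ and $k$ there is $\nu\in T^p$ with }\nor_0(p^{[\nu]})\geq k,
\end{equation}
since otherwise some branch would meet infinitely many norms below $k$.

\begin{lemma}[fusion]\label{lem:fusion}
Suppose that $m_0<m_1<\cdots$, and that $p_{k+1}\leq_{m_k}p_k$ and
$\nor_{m_k}(p_{k+1})\geq k$ for all $k$. Then there is $q$ such that
$q\leq_{m_k}p_k$ for all $k$, and $\lim_m\nor_m(q)=\infty$.
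\end{lemma}

\begin{proof}
Let $T^q=\bigcap_kT^{p_k}$, and let $\fc^q_\nu$ be the eventual value of
$\fc^{p_k}_\nu$. If $m_k\leq\lh(\nu)<m_{k+1}$, this value is
$\fc^{p_{k+1}}_\nu$, which has norm at least $k$.
\end{proof}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Given $p$ and open dense sets $D_k$, $k<\omega$, there is $q\leq p$
such that $\lim_m\nor_m(q)=\infty$ and, for each $k$ and all large $n$, we have
$q^{[\rho]}\in D_k$ for every $\rho\in T^q(n)$.
\item[(b)] $\Q^*(K,\Sigma)$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We build a sequence as in Lemma~\ref{lem:fusion} which also satisfies
$\nor_{m_k}(p_k)\geq k+1$. By \eqref{eq:large} take $p_0\leq p$ with
$\nor_0(p_0)\geq1$, and let $m_0$ be the length of its root.

Suppose that $p_k$ and $m_k$ are given. Call a node $\nu\in T^{p_k}$ of length
at least $m_k$ \emph{good} if there is $r\leq p_k^{[\nu]}$ with root $\nu$ and
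$\nor_0(r)\geq k$ such that, for all large $n$,
\begin{equation}\label{eq:good}
\nor_n(r)\geq k+2\quad\text{and}\quad
r^{[\rho]}\in D_k\text{ for all }\rho\in T^r(n).
\end{equation}
Call it \emph{bad} otherwise. If $\nu$ is bad, $2$-bigness gives
$\fd\in\Sigma(\fc^{p_k}_\nu)$ with $\nor[\fd]\geq\nor[\fc^{p_k}_\nu]-1\geq k$
such that the nodes of $\pos(\fd)$ are all good or all bad. They are all bad, as
otherwise $\fd$ together with their witnesses would show that $\nu$ is good.
Repeating this upwards, we get a $1$-thinning of $p_k^{[\nu]}$ with only bad
nodes. By density and \eqref{eq:large}, it has an extension $r\in D_k$ with
$\nor_0(r)\geq k+2$. But then $r$ witnesses that its own root is good, a
contradiction.

So there are no bad nodes. Glue witnesses for the nodes of $T^{p_k}(m_k)$ to get
$p_{k+1}$, and choose $m_{k+1}>m_k$ such that \eqref{eq:good} holds for
$r=p_{k+1}$ and $n=m_{k+1}$. The fusion $q$ of this sequence is as required.

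(b) Let $M\prec H(\chi)$ be countable, with $\chi$ large and
$K,\Sigma,p\in M$, and let the $D_k$ list the open dense sets in $M$. Carry out
the construction with every $p_k$ in $M$. Then
$\{p_{k+1}^{[\rho]}:\rho\in T^{p_{k+1}}(m_{k+1})\}$ is a subset of $D_k\cap M$
which is predense below $q$. Hence $q$ is $M$-generic.
\end{proof}

\section{Minimality from bigness}\label{sec:min}

The following is \cite[Theorem 3.3]{GS} with both of its minimality hypotheses
removed.

\begin{theorem}\label{thm:min}
For every $2$-big pair, $\Q^*(K,\Sigma)$ forces that each real $f$ satisfies
$f\in V$ or $\dot\eta\in V[f]$.
\end{theorem}

\begin{proof}
Let $\dot f$ name an element of ${}^\omega2$, and suppose that
$p\Vdash\dot f\notin V$. It suffices to find an extension of $p$ forcing
$\dot\eta\in V[\dot f]$. By Lemma~\ref{lem:basic}(a) we may assume that
$\lim_m\nor_m(p)=\infty$ and that, for each $l$ and all large $n$, every
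$p^{[\rho]}$ with $\rho\in T^p(n)$ decides $\dot f\res l$.

For $q\leq p$, let $\Val_l(q)\subseteq{}^l2$ be the set of values of
$\dot f\res l$ which are forced by some extension of $q$. For large $n$ these
are just the values forced by the $p^{[\rho]}$ with $\rho\in T^q(n)$. The size
of $\Val_l(q)$ is non-decreasing in $l$. It is also unbounded: if it were
constant from $l$ on, then an extension of $q$ deciding $\dot f\res l$ would
decide all of $\dot f$.

\begin{claim}\label{cl:many}
Let $q\leq p$ and $r<\omega$. For all large $l$, every $2$-thinning $q'$ of $q$
satisfies $|\Val_l(q')|\geq r$.
\end{claim}

\begin{proof}
If not, then by monotonicity there is for each $j$ a $2$-thinning $q_j$ of $q$
with $|\Val_j(q_j)|<r$. The levels of $T^q$ are finite, so a subsequence of the
trees $T^{q_j}$ converges level by level to a tree $T$. Attach to each
$\nu\in T$ a creature $\fc^{q_j}_\nu$ with $\pos(\fc^{q_j}_\nu)=\Suc_T(\nu)$.
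This gives a $2$-thinning $q'$ of $q$. For every $l$ there is $j\geq l$ with
$\Val_l(q')=\Val_l(q_j)$. So $|\Val_l(q')|<r$ for all $l$, which is impossible.
\end{proof}

The next claim is the usual pigeonhole principle for bushy trees, compare
\cite{KM}.

\begin{claim}\label{cl:four}
If $q\leq p$, $\nor_0(q)\geq2$ and ${}^l2=A_1\cup A_2\cup A_3\cup A_4$, then
$\Val_l(q')\subseteq A_i$ for some $i$ and some $2$-thinning $q'$ of $q$.
\end{claim}

\begin{proof}
Take $n$ large, and colour each $\rho\in T^q(n)$ with an $i$ such that
$q^{[\rho]}\Vdash\dot f\res l\in A_i$. Now work downwards. Once the successors
of $\nu$ are coloured, two applications of $2$-bigness give
$\fd_\nu\in\Sigma(\fc^q_\nu)$ with $\pos(\fd_\nu)$ monochromatic and
$\nor[\fd_\nu]\geq\nor[\fc^q_\nu]-2$; give $\nu$ the colour of $\pos(\fd_\nu)$.
Let $q'$ follow the creatures $\fd_\nu$ from the root up to level $n$, and
follow $q$ from there on. All nodes of $T^{q'}(n)$ have the colour of the root.
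\end{proof}

\begin{claim}\label{cl:code}
Let $q\leq p$ and $\tau\in{}^{<\omega}\omega$. Suppose that
$m\geq\lh(\tau),\lh(\rt(T^q))$ and $\nor_m(q)\geq2$. Then there are a
$2$-thinning $q'\leq_mq$, a number $l$ and a set $X\subseteq{}^l2$ such that
\[
q'\Vdash\text{``}\tau\unlhd\dot\eta\iff\dot f\res l\in X\text{''}.
\]
\end{claim}

\begin{proof}
Let $N=|T^q(m)|$. Choose $l$ so large that Claim~\ref{cl:many} holds with $r=3N$
for each $q^{[\nu]}$, $\nu\in T^q(m)$. Put $S={}^l2$ and
\[
\cA_\nu=\{A\subseteq S:\text{no $2$-thinning $q'$ of $q^{[\nu]}$ has }
\Val_l(q')\subseteq A\}.
\]
Let $A_1,A_2,A_3\in\cA_\nu$. By Claim~\ref{cl:four}, the remaining set
$S\setminus(A_1\cup A_2\cup A_3)$ contains $\Val_l(q')$ for some $2$-thinning
$q'$ of $q^{[\nu]}$, so it has at least $3N$ elements. Lemma~\ref{lem:count}
below, applied to three copies of $\cA_\nu$, now gives
$|\cA_\nu|\leq2^{|S|-N}$.

Since $N\cdot2^{|S|-N}<2^{|S|}$, there is $X\subseteq S$ such that, for all
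$\nu\in T^q(m)$,
\[
X\notin\cA_\nu\ \text{ if }\tau\unlhd\nu,
\qquad S\setminus X\notin\cA_\nu\ \text{ otherwise}.
\]
Thus each $q^{[\nu]}$ has a $2$-thinning which forces $\dot f\res l\in X$ in the
first case, and $\dot f\res l\notin X$ in the second. Glue these to get $q'$.
\end{proof}

To finish the proof, list ${}^{<\omega}\omega$ as
$\langle\tau_k:k<\omega\rangle$ and put $p_0=p$. Given $p_k$ with
$\lim_m\nor_m(p_k)=\infty$, choose $m_k$ above $\lh(\tau_k)$, $\lh(\rt(T^p))$
and all earlier $m_j$, such that $\nor_{m_k}(p_k)\geq k+2$.
Claim~\ref{cl:code} gives $l_k$, $X_k$ and a $2$-thinning
$p_{k+1}\leq_{m_k}p_k$. In particular $\nor_{m_k}(p_{k+1})\geq k$ and
$\lim_m\nor_m(p_{k+1})=\infty$. The condition provided by
Lemma~\ref{lem:fusion} forces
\[
\dot\eta=\bigcup\{\tau_k:\dot f\res l_k\in X_k\}.
\]
The sequence $\langle\tau_k,l_k,X_k:k<\omega\rangle$ is in $V$, so this
condition forces $\dot\eta\in V[\dot f]$.
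\end{proof}

\section{The counting lemma}\label{sec:count}

The lemma below is a special case of Talagrand's inequality on control by
several points \cite[Section 3.1]{Tal}, and the induction is modelled on his.
For three equal families it is, after taking complements, a weak form of
Frankl's bound for $3$-wise intersecting families \cite{Frankl}. Talagrand's
inequality is a known tool for studying subadditive functions of a random set;
see \cite{Sch}.

\begin{lemma}\label{lem:count}
Let $|S|=n<\omega$, let $r$ be an integer, and let
$\cA_1,\cA_2,\cA_3\subseteq\mathcal P(S)$. Suppose that
$|S\setminus(A_1\cup A_2\cup A_3)|\geq r$ whenever $A_i\in\cA_i$ for $i=1,2,3$.
Then
\[
|\cA_1|\,|\cA_2|\,|\cA_3|\leq2^{3n-r}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that the families are non-empty. If
$n=0$, then $r\leq0$ and the product is $1$. Otherwise fix $x\in S$ and put
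\[
\cB_i=\{A\setminus\{x\}:A\in\cA_i\},\qquad
\cC_i=\{A\setminus\{x\}:x\in A\in\cA_i\}\subseteq\cB_i.
\]
Let $b=|\cB_1|\,|\cB_2|\,|\cB_3|$, and let $t\in[0,1]$ be the largest of the
ratios $|\cC_i|/|\cB_i|$, say the first. On $S\setminus\{x\}$, the triple
$(\cB_1,\cB_2,\cB_3)$ satisfies the hypothesis with $r-1$, and
$(\cC_1,\cB_2,\cB_3)$ satisfies it with $r$. So by induction $4b\leq2^{3n-r}$
and $8tb\leq2^{3n-r}$. Now $(1+t)^3\leq\max\{4,8t\}$, by monotonicity on
$[0,\frac12]$ and by convexity on $[\frac12,1]$. As
$|\cA_i|\leq|\cB_i|+|\cC_i|\leq(1+t)|\cB_i|$, we obtain
\[
|\cA_1|\,|\cA_2|\,|\cA_3|\leq(1+t)^3b\leq\max\{4b,8tb\}\leq2^{3n-r}.\qedhere
\]
\end{proof}

\section{A forcing notion adding a slow minimal real}\label{sec:example}

Let $\langle n^*_i\mid i<\omega\rangle$ be any sequence of positive integers
tending to infinity, for example $n^*_i=\max\{1,i\}^{h(i)}$ as in \cite{GS}. Let
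$K$ consist of the non-empty sets
$u\subseteq\{\nu^\frown\langle a\rangle:a<n^*_i\}$, where $i<\omega$ and
$\nu\in\prod_{j<i}n^*_j$. Put
\[
\pos(u)=u,\qquad\nor[u]=\log_2|u|,\qquad
\Sigma(u)=\{v:\emptyset\neq v\subseteq u\}.
\]
This pair is $2$-big, because one of two colour classes contains at least half
of $u$. The conditions of $\Q=\Q^*(K,\Sigma)$ are simply the subtrees of
$\bigcup_i\prod_{j<i}n^*_j$ without maximal nodes in which the number of
successors tends to infinity along every branch. The full tree is one of them.

\begin{theorem}\label{thm:main}
The forcing notion $\Q$ is proper, and it forces that
$\dot\eta\in\prod_{i<\omega}n^*_i$ is a minimal, eventually different real.
\end{theorem}

\begin{proof}
Properness is Lemma~\ref{lem:basic}(b). Let $g\in{}^\omega\omega\cap V$ and
$p\in\Q$. By \eqref{eq:large} we may assume that every node of $T^p$ has at
least two successors. Working upwards from the root, delete at each node $\nu$
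the successor $\nu^\frown\langle g(\lh(\nu))\rangle$, if present, and everything
above it. The result is a $1$-thinning of $p$ which forces
$\dot\eta(i)\neq g(i)$ for all $i\geq\lh(\rt(T^p))$. Hence the generic real is
eventually different, and in particular it is not in $V$. By
Theorem~\ref{thm:min} it is minimal.
\end{proof}

\begin{remark}
The assumption $n^*_i\to\infty$ cannot be weakened. If it fails, then every
$\eta\in\prod_{i<\omega}n^*_i$ takes some value $a$ infinitely often, and so
agrees infinitely often with the old real $i\mapsto\min\{a,n^*_i-1\}$ of the
same product.
\end{remark}

\end{document}
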